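\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks,citecolor=blue,linktocpage]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\mathbf{p}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\unif}{\mathbf{u}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dtv}{\operatorname{d}_{\mathrm{TV}}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{Distributed Uniformity Testing\\ from Second Moments and Second Derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

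\begin{document}
\maketitle

\begin{abstract}
Each of $n$ players holds one sample from an unknown distribution on $k$
symbols and sends $\ell\le\log k$ bits to a referee. Acharya, Canonne, and
Tyagi proved that, with public coins, $\Theta(k/(2^{\ell/2}\eps^2))$ players
are necessary and sufficient to decide whether the distribution is uniform or
$\eps$-far from uniform. We give a short, self-contained proof of both bounds.

For the upper bound, the players hash their samples and the referee computes an
inner product, which we analyze through its second moment. No anticoncentration
lemma or centralized tester is needed. For the lower bound, the
second-derivative test shows that the acceptance probability of a correct
protocol has a large Laplacian somewhere, and the Cauchy--Schwarz inequality
shows that this takes many players. The argument involves no prior on hard
instances, no divergence between transcripts, and no moment generating function.
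\end{abstract}

\tableofcontents

\section{Introduction}

A factory has shipped a large number of radio tags, each of which was supposed
to pick its identifier uniformly from $k$ possibilities. An auditor suspects
that the generator is biased. She can broadcast a random seed to the tags, but a
tag has only enough power to answer with $\ell$ bits, too few to spell out its
identifier. How many tags does she have to hear from?

This is \emph{distributed uniformity testing} with public coins. It was solved
by Acharya, Canonne, and Tyagi~\cite{ACT18}: detecting a bias of $\eps$ in total
variation takes $\Theta(k/(2^{\ell/2}\eps^2))$ answers. Their theorem has since
been reproved and generalized several times, but the proofs have kept a layered
form. The upper bound reduces to a smaller alphabet and then calls an optimal
centralized tester, which needs its own analysis. The lower bound fixes a random
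family of alternatives and then controls a divergence between a mixture of
transcript distributions and the null.

\begin{question}
Can both bounds be proved from scratch, with nothing beyond calculus and second
moments?
\end{question}

We show that they can, in about a page each.

\subsection{Main results}

We prove the main testing theorem of~\cite{ACT18} (Theorem~1.7 there, split into
Theorems~6.1 and~6.2).

\begin{theorem}\label{thm:main}
Let $k\ge2$, $\ell\ge1$, and $0<\eps\le1/2$. The least number of players in an
$\ell$-bit public-coin $(k,\eps)$-uniformity testing protocol is
\[
  \Theta\!\left(\frac{k}{(2^{\ell/2}\wedge\sqrt{k})\,\eps^2}\right),
\]
with absolute implied constants. The upper bound holds for all $\eps\in(0,1]$.
\end{theorem}

The range $\eps\le 1/2$ is also that of the lower bound construction
in~\cite{ACT18}. Some restriction is necessary, since no distribution is
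$\eps$-far from uniform once $\eps\ge1-1/k$. We make no parity or divisibility
assumption on $k$.

The same proof gives two known refinements: $O(\log k)$ public coins are enough
(Remark~\ref{rem:coins}), and the lower bound holds for sequentially interactive
protocols (Remark~\ref{rem:interactive}).

\subsection{Proof techniques}

Throughout, $L:=2^\ell\wedge k$.

\paragraph{Upper bound.}
Let $a$ and $b$ be the empirical distributions of two groups of $m$ samples from
$\p$, each minus the uniform distribution $\unif$. Then $\ip ab$ is an unbiased
estimate of $\norm{\p-\unif}_2^2$, which is either $0$ or more than $4\eps^2/k$.
A random hash to $L$ values preserves $\ip ab$ up to centered noise of size
$\norm a_2\norm b_2/\sqrt L$, or about $1/(m\sqrt L)$. Equating this with
$\eps^2/k$ gives the rate. We take one second moment over the hash and the
samples together, so we never have to show that any particular hash is good.

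\paragraph{Lower bound.}
The acceptance probability of a protocol is a polynomial $f(\p)$, large at
$\unif$ and small far from $\unif$. We add a small multiple of
$\norm{\p-\unif}_2^2$ and maximize over a box around $\unif$. The maximizer
cannot be far from $\unif$, so many of its coordinates are free to move. Along
those coordinates, the second-derivative test forces the Laplacian of $f$ to
have magnitude $\Omega(k^2/\eps^2)$. By the product rule, the same Laplacian is
twice the expectation, on the acceptance event, of a sum of $\binom n2$
orthogonal terms. It is therefore $O(nk\sqrt L)$.

\subsection{Related prior work}

\paragraph{Upper bounds.}
The first protocol of~\cite{ACT18} sends the part of a random balanced partition
that contains the sample, and we take the idea of hashing from there. Its
analysis bounds fourth moments of sums of dependent variables, applies the
Paley--Zygmund inequality, invokes a centralized $\ell_2$ tester, and amplifies.
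The journal version~\cite{ACT-II} follows this plan and notes that $4$-wise
independence suffices. The domain compression lemma of Acharya, Canonne, Han,
Sun, and Tyagi~\cite{ACHST} makes the reduction modular; see also the
survey~\cite{Canonne}. The upper bound follows quickly from that lemma and an
optimal centralized tester, but the work then lies in those two results. Our
proof uses neither.

Our ingredients are classical. Collision statistics go back to Goldreich and
Ron~\cite{GR} and were shown to be optimal in~\cite{DGPP}. Collisions between
two groups of samples are used in~\cite{DGKR}. Lemma~\ref{lem:hash} is the
standard variance calculation for second-moment sketches~\cite{AMS}, in the
unsigned form of Thorup and Zhang~\cite{TZ}. The saving comes from applying it
to the empirical vectors rather than to $\p-\unif$.

\paragraph{Lower bounds.}
The proof in~\cite{ACT18}, developed into the chi-square contraction method
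in~\cite{ACT-I}, starts from Paninski's random perturbation of the uniform
distribution~\cite{Paninski}. It expands the $\chi^2$ divergence of a mixture of
products, bounds the moment generating function of a Rademacher chaos, and
estimates norms of a matrix attached to each channel. Acharya, Canonne, Liu,
Sun, and Tyagi~\cite{ACLST} use the same prior and matrix, together with mutual
information estimates, to handle sequential interaction. These are the simplest
proofs we know of.

Our argument is closer in spirit to that of Barnes, Han, and
\"Ozg\"ur~\cite{BHO}, who simplified lower bounds for distributed
\emph{estimation} by means of Fisher information. Inequalities~\eqref{eq:trace}
and~\eqref{eq:op} below are Fisher information bounds of their kind, and they
correspond to the nuclear and operator norm bounds of~\cite{ACT-I,ACLST}.
Applying Cauchy--Schwarz to higher derivatives of a likelihood is due to
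Bhattacharyya~\cite{Bhattacharyya}. The mean curvature of a power function at
the null is a classical criterion for locally optimal tests~\cite{SV}. Adding a
quadratic before maximizing is the textbook proof of the maximum principle. The
step we have not seen elsewhere is Lemma~\ref{lem:bend}, which uses this device
to turn a pointwise curvature bound into a minimax lower bound for testing.

\subsection{Organization}

Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:model} describes
the model. Section~\ref{sec:main} contains the whole proof of
Theorem~\ref{thm:main}. Appendix~\ref{app:simulation}, which that proof does not
use, gives short arguments for the two simulation theorems of~\cite{ACT18}.

\section{Preliminaries}\label{sec:prelim}

Logarithms are binary, $[k]=\{1,\dots,k\}$, and $\wedge$ denotes the minimum.
Distributions on $[k]$ are vectors in $\R^k$. We write $\one_C$ for the
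indicator of $C$, $\one$ for the all-ones vector, $\unif=\one/k$, and
$w(C)=\sum_{x\in C}w_x$. The norm $\norm\cdot$ is Euclidean and $\norm\cdot_F$
is the Frobenius norm. A distribution $\p$ is \emph{$\eps$-far} if
$\dtv(\p,\unif)>\eps$, where
\begin{equation}\label{eq:tv}
  \dtv(\p,\unif)=\tfrac12\norm{\p-\unif}_1
  =\sum_x(\p_x-1/k)_+=\sum_x(1/k-\p_x)_+ .
\end{equation}
By Cauchy--Schwarz, an $\eps$-far distribution has
$\norm{\p-\unif}^2>4\eps^2/k$.

For a polynomial $f$ on $\R^k$ and a subspace $V$, the \emph{Laplacian along
$V$} is $\Delta_Vf:=\sum_v\partial_v^2f$. Here $\partial_v$ is the derivative in
direction $v$, and $v$ runs over any orthonormal basis of $V$.

\section{Communication and Testing Protocols}\label{sec:model}

There are $n\ge1$ players, holding independent samples $X_1,\dots,X_n$ from
$\p$. In a \emph{deterministic $\ell$-bit protocol}, player $j$ sends
$\pi_j(X_j)$ for a fixed map $\pi_j\colon[k]\to\{0,1\}^\ell$, and the referee
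accepts or rejects as a function of the messages. A \emph{public-coin protocol}
is a random choice, independent of the samples, among the finitely many
deterministic ones. This covers private coins too, since making them public does
not change the probability of acceptance. A \emph{$(k,\eps)$-uniformity testing
protocol} accepts with probability at least $2/3$ when $\p=\unif$, and with
probability at most $1/3$ when $\p$ is $\eps$-far.

The nonempty fibers of $\pi_j$ partition $[k]$ into at most $L=2^\ell\wedge k$
\emph{cells}, and the message of player $j$ names the cell $C_j$ containing
$X_j$. A deterministic protocol therefore accepts with probability
\begin{equation}\label{eq:poly}
  f(\p)=\sum_{(C_1,\dots,C_n)\in A}\ \prod_{j=1}^n\p(C_j),
\end{equation}
where $A$ is the set of accepted tuples of cells. We view $f$ as a polynomial on
$\R^k$ and call it the \emph{acceptance polynomial}. For a public-coin protocol,
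it is the corresponding average of polynomials of the form~\eqref{eq:poly}.

\section{Public-Coin Uniformity Testing}\label{sec:main}

Fix $k\ge2$ and $\ell\ge1$, so that $2\le L\le k$. Theorem~\ref{thm:main} is the
conjunction of the next two statements. We have not optimized the constants.

\begin{theorem}\label{thm:ub}
For $0<\eps\le1$, there is an $\ell$-bit public-coin $(k,\eps)$-uniformity
testing protocol with at most $624\,k/(\sqrt L\,\eps^2)$ players.
\end{theorem}

\begin{theorem}\label{thm:lb}
For $0<\eps\le1/2$, every $\ell$-bit public-coin $(k,\eps)$-uniformity testing
protocol has at least $2^{-13}\,k/(\sqrt L\,\eps^2)$ players.
\end{theorem}

\subsection{Upper bound: an inner product of hashed samples}

For $h\colon[k]\to[L]$ and $a\in\R^k$, define $a^h\in\R^L$ by
$a^h_r=a(h^{-1}(r))$.

\begin{lemma}\label{lem:hash}
Let $a,b\in\R^k$ be orthogonal to $\one$, let $h\colon[k]\to[L]$ be a uniformly
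random function, and let $T=\frac{L}{L-1}\ip{a^h}{b^h}$. Then
\[
  \E T=\ip ab
  \qquad\text{and}\qquad
  \E T^2\le\ip ab^2+\frac4L\norm a^2\norm b^2 .
\]
\end{lemma}

\begin{proof}
Put $\xi_{xy}=(L\cdot\one_{\{h(x)=h(y)\}}-1)/(L-1)$. Since
$\sum_{x,y}a_xb_y=0$ and $\xi_{xx}=1$,
\[
  T=\sum_{x,y}a_xb_y\,\xi_{xy}=\ip ab+\sum_{x<y}(a_xb_y+a_yb_x)\,\xi_{xy}.
\]
For $x<y$, the variable $\xi_{xy}$ has mean $0$ and variance $1/(L-1)\le2/L$.
These variables are uncorrelated: of two distinct pairs, one has an element
outside the other, and averaging over the hash of that element gives zero. Hence
the variance of $T$ is at most
$\frac2L\sum_{x<y}(a_xb_y+a_yb_x)^2\le\frac4L\norm a^2\norm b^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ub}]
Let $\tau=\eps^2/k$ and $m=\lceil1/(\tau\sqrt L)\rceil$. A \emph{batch} consists
of two groups of $m$ players, who share a uniformly random $h\colon[k]\to[L]$
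and send the hashes of their samples. Let $\hat\p$ and $\hat\p'$ be the
empirical distributions of the samples in the two groups, and put
$a=\hat\p-\unif$ and $b=\hat\p'-\unif$. The messages and $h$ determine $a^h$ and
$b^h$, so the referee can compute $T=\frac L{L-1}\ip{a^h}{b^h}$. The protocol
runs $156$ independent batches and accepts if the average $\bar T$ of their
statistics is at most $\tau$. It uses $312m\le624\,k/(\sqrt L\eps^2)$ players.

Write $\delta=\p-\unif$ and $D=\norm\delta^2$. The vectors $a$ and $b$ are
independent, each with mean $\delta$ and second-moment matrix
\[
  M:=\E\,aa^\top=\delta\delta^\top+\frac{\diag(\p)-\p\p^\top}{m}.
\]
Thus $\E\ip ab=D$, $\E\ip ab^2=\sum_{x,y}M_{xy}^2=\norm M_F^2$, and
$\E\norm a^2\norm b^2=(\tr M)^2$. From $1/m\le\tau\sqrt L\le\tau\sqrt k$ and
$k\tau\le1$ we get
\[
  \frac{\norm\p^2}{m^2}\le\Bigl(D+\frac1k\Bigr)k\tau^2
  \le D\tau+\tau^2\le(D+\tau)^2 .
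\]
Consequently,
\[
  \norm M_F\le D+\frac{\norm\p+\norm\p^2}{m}\le3(D+\tau),
  \qquad
  \tr M\le D+\frac1m\le\sqrt L\,(D+\tau).
\]
Lemma~\ref{lem:hash}, applied conditionally on the samples, now gives
\[
  \E T=D,\qquad \E T^2\le\norm M_F^2+\frac4L(\tr M)^2\le13(D+\tau)^2 .
\]
By Chebyshev's inequality, $|\bar T-D|<(D+\tau)/2$ with probability at least
$1-4\cdot13/156=2/3$. On this event the referee is right. If $\p=\unif$, then
$\bar T<\tau/2$. If $\p$ is $\eps$-far, then $D>4\tau$ and
$\bar T>(D-\tau)/2>\tau$.
\end{proof}

\begin{remark}[Public coins]\label{rem:coins}
Each term of $T$ and $T^2$ involves at most four values of $h$, so a $4$-wise
independent hash will do. Round $L$ down to a power of two, and let $h$ be the
first $\log L$ bits of a random polynomial of degree at most $3$ over the field
with $2^{\lceil\log k\rceil}$ elements. The protocol then uses $O(\log k)$
public coins. This is within the $O_\eps(2^\ell\log k)$ budget of the second
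protocol of~\cite{ACT18}.
\end{remark}

\subsection{Lower bound: the second-derivative test}

The first lemma says that a polynomial separating $\unif$ from the $\eps$-far
distributions must bend sharply somewhere. It makes no reference to protocols.

\begin{lemma}\label{lem:bend}
Suppose $0<\eps\le1/2$ and $(3/4-\eps)k>1$. Let $f$ be a polynomial with
$f(\unif)\ge2/3$ and $f(\p)\le1/3$ for every $\eps$-far $\p$. Then there are a
distribution $\q$ with all $\q_x\ge1/(5k)$ and a subspace $V\perp\one$ such that
\[
  \Delta_Vf(\q)\le-\frac{k^2}{2^{10}\eps^2}.
\]
\end{lemma}

\begin{proof}
Let $\lambda=1+8\eps\le5$ and $\kappa=k/(256\eps^2)$. Let $\q$ maximize
\[
  F(\p):=f(\p)+\kappa\norm{\p-\unif}^2
\]
over the compact set $K$ of distributions with $1/(\lambda k)\le\p_x\le\lambda/k$
for all $x$. On $K$ we have $|\p_x-1/k|\le8\eps/k$, so the added term is at most
$1/4$. Hence $f(\q)\ge F(\unif)-1/4>1/3$, and therefore $\dtv(\q,\unif)\le\eps$.

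A coordinate at its upper limit exceeds $1/k$ by $8\eps/k$, and one at its lower
limit falls short of $1/k$ by $8\eps/(\lambda k)$. By~\eqref{eq:tv}, $\q$ has at
most $k/8$ coordinates of the first kind and at most $\lambda k/8=(1/8+\eps)k$
of the second. The set $I$ of remaining coordinates thus has
$|I|\ge(3/4-\eps)k$, so $|I|\ge2$ and $|I|\ge k/4$. Let $V$ be the space of
vectors supported on $I$ and orthogonal to $\one$. Then
$\dim V=|I|-1\ge|I|/2\ge k/8$.

For a unit vector $v\in V$, the point $\q+tv$ lies in $K$ for all small $|t|$.
Since $\q$ is a maximizer, $0\ge\partial_v^2F(\q)=\partial_v^2f(\q)+2\kappa$.
Summing over an orthonormal basis of $V$ gives
$\Delta_Vf(\q)\le-2\kappa\cdot k/8$, as claimed.
\end{proof}

The second lemma limits how sharply $n$ players can make it bend.

\begin{lemma}\label{lem:flat}
Let $f$ be the acceptance polynomial of an $\ell$-bit public-coin protocol with
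$n$ players. For every distribution $\q$ with all $\q_x\ge1/(5k)$ and every
subspace $V\perp\one$,
\[
  |\Delta_Vf(\q)|\le8\,nk\sqrt L .
\]
\end{lemma}

\begin{proof}
Since $\Delta_V$ is linear, we may assume that the protocol is deterministic.
Run it on samples from $\q$. Let $\Pi$ be the orthogonal projection onto $V$,
and define the independent random vectors
\[
  s_j:=\frac{\Pi\one_{C_j}}{\q(C_j)}\in V,\qquad j\in[n],
\]
so that $\ip v{s_j}=v(C_j)/\q(C_j)$ for $v\in V$. Each factor in~\eqref{eq:poly}
is linear in $\p$, so the product rule gives
$\partial_v^2f(\q)=2\,\E\bigl[\one_A\sum_{i<j}\ip v{s_i}\ip v{s_j}\bigr]$.
Summing over an orthonormal basis of $V$,
\begin{equation}\label{eq:laplacian}
  \Delta_Vf(\q)=2\,\E[\one_AW],
  \qquad\text{where } W:=\sum_{i<j}\ip{s_i}{s_j}.
\end{equation}
Player $j$ has at most $L$ cells $C$, and each satisfies $\q(C)\ge|C|/(5k)$.
Summing over these cells, we get for every $w\in V$
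\begin{align}
  \E\,s_j&=\sum_C\Pi\one_C=\Pi\one=0,\label{eq:mean}\\
  \E\norm{s_j}^2&=\sum_C\frac{\norm{\Pi\one_C}^2}{\q(C)}
     \le\sum_C\frac{|C|}{\q(C)}\le5kL,\label{eq:trace}\\
  \E\ip w{s_j}^2&=\sum_C\frac{w(C)^2}{\q(C)}
     \le\sum_C\frac{|C|}{\q(C)}\sum_{x\in C}w_x^2\le5k\norm w^2.\label{eq:op}
\end{align}
Given two distinct terms of $W$, some index occurs in only one of them, so they
are orthogonal by~\eqref{eq:mean}. By~\eqref{eq:op} with $w=s_i$ and
then~\eqref{eq:trace}, each term has second moment at most $25k^2L$. Hence
$\E W^2\le25k^2L\binom n2$, and Cauchy--Schwarz in~\eqref{eq:laplacian} gives
$|\Delta_Vf(\q)|\le2\sqrt{\E W^2}\le8\,nk\sqrt L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
If $(3/4-\eps)k\le1$, then $k\le4$ and $\eps\ge1/4$, and the claimed bound is
less than $1$. Otherwise, apply Lemmas~\ref{lem:bend} and~\ref{lem:flat} to the
acceptance polynomial to get $k^2/(2^{10}\eps^2)\le8\,nk\sqrt L$.
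\end{proof}

\begin{remark}[Interaction]\label{rem:interactive}
Suppose the players speak once each, in order, and $\pi_j$ may depend on the
earlier messages. Then~\eqref{eq:poly} and~\eqref{eq:laplacian} still hold, and
\eqref{eq:mean}--\eqref{eq:op} hold conditionally on the past. So
$W=\sum_j\ip{s_1+\dots+s_{j-1}}{s_j}$ is a sum of martingale differences, the
$j$th of which has second moment at most
$5k\,\E\norm{s_1+\dots+s_{j-1}}^2\le25k^2L(j-1)$. The bound on $\E W^2$ is
unchanged, and so is Theorem~\ref{thm:lb}. This recovers the lower bound
of~\cite{ACLST} for sequentially interactive testing under communication
constraints.
\end{remark}

\appendix
\section{Distributed simulation}\label{app:simulation}

In the simulation problem of~\cite{ACT18}, the referee either aborts or outputs
a symbol, and conditioned on not aborting the symbol must have law exactly $\p$.
Theorems~1.2 and~1.3 of that paper state that, for $2^\ell<k$, no finite number
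of players can avoid aborting, and that $\Theta(k/2^\ell)$ players are necessary
and sufficient in expectation. Both follow from the proposition below. Part~(i)
is a quantitative form of the pigeonhole argument in~\cite{ACT18}, and it
replaces the reduction from distribution learning used there. Part~(ii) is
essentially the protocol of that paper.

\begin{proposition}
Let $2^\ell<k$.
\begin{enumerate}
\item[(i)] Suppose an $\ell$-bit protocol with $n$ players, possibly public-coin
and sequentially interactive, almost surely does not output a symbol $x$ with
$\p_x=0$, whatever $\p$ is. Then under $\unif$ it aborts with probability at
least $(1-2^\ell/k)^n$.
\item[(ii)] There is a private-coin simulation with $2\lceil k/(2^\ell-1)\rceil$
players that aborts with probability at most $3/4$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Fix a deterministic protocol that is chosen with positive probability. If it
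outputs $x$ on the cells $C_1,\dots,C_n$, then some $C_j$ equals $\{x\}$.
Otherwise these cells would occur with positive probability under the uniform
distribution on $[k]\setminus\{x\}$. Under $\unif$, given the past, each $C_j$
is a singleton with probability at most $2^\ell/k$.

(ii) Split $[k]$ into $\lceil k/(2^\ell-1)\rceil$ blocks of size at most
$2^\ell-1$, and give each block a first and a second player. A player sends its
sample if the sample lies in its block, and a blank otherwise. The referee
replaces each message by a blank independently with probability $1/2$. If
exactly one first player is now non-blank and the second player of that block is
blank, the referee outputs that first player's sample. Otherwise it aborts. Each
$x$ is output with probability $\frac{\p_x}2\prod_B(1-\p(B)/2)$, where $B$ runs
over all blocks, and the product is at least $1-\sum_B\p(B)/2=1/2$.
\end{proof}

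By~(i), the abort probability under $\unif$ is positive for every finite $n$.
Repeating~(ii) until it succeeds uses $O(k/2^\ell)$ players in expectation.
Conversely, suppose a simulation never aborts and uses $N$ players in
expectation under $\unif$. Stop it after $\lfloor2N\rfloor$ players. Markov's
inequality and~(i) give $1/2\ge1-2N\cdot2^\ell/k$, that is, $N\ge k/2^{\ell+2}$.

\end{document}
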